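# Tracking a Randomly Moving Target with Noisy Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imagine a target that wanders at random, and an agent who may ask one noisy question per time step about its present location. We determine when the agent can follow the target indefinitely with bounded error. For Markov motion in a metric space, under mild regularity conditions and without linearity or stationarity, the threshold is $h=C$. Here $C$ is the channel capacity and $h$ is the entropy rate of the target's long-term displacement. Non-adaptive queries attain this threshold in every space that embeds coarsely in Hilbert space, and for finitely supported random walks on all finitely generated groups. On expanders they fall strictly short of it. When the noise grows with the size of the queried region, we find the adaptive and non-adaptive thresholds exactly. For a randomly perturbed ergodic volume-preserving map, $h$ is the sum of the positive Lyapunov exponents.

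## I. Introduction

Suppose a point target moves at random. At each time step an agent selects a region and asks whether the target is in it, and the answer passes through a noisy channel. The target keeps generating new uncertainty, so the search never ends. The agent's aim is to keep an estimate within a bounded distance of the target nearly all of the time. We ask how good the channel must be, and whether it helps to choose the regions adaptively.

For a target at rest this is channel coding, with the position as the message and adaptivity as feedback [2]. Kaspi, Shayevitz and Javidi [1] let a region of size $q$ be observed with crossover probability $p[q]$. They showed that the best non-adaptive and adaptive rates are
$$C_{\rm NA}=\max_{0\le q\le 1/2}I(q,p[q]),\qquad C_{\rm A}=C(p[0]).$$
They also studied constant velocity, and left stochastic motion open. Piecewise constant velocity was treated in [3].

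With random motion the analogy with coding breaks down. The message changes while it is being sent, and the encoder has no memory, because a query sees only the present position. A non-adaptive strategy does not know which answers were corrupted. It may also spend its capacity on fluctuations that the target later undoes.

The closest results concern encoders with memory. For linear systems the critical rate is the sum of the logarithms of the moduli of the unstable eigenvalues [4], [5], and this remains true over noisy channels if the error is to be bounded in probability [6]. For scalar linear systems, Sahai and Mitter [7] also analyzed a memoryless encoder that labels quantizer bins at random. For nonlinear stochastic systems, Kawan and Yüksel [8] gave lower bounds, and showed that arbitrarily small error typically requires infinite capacity. A different observation model, with a separate measurement at every site, is studied in [9].

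This paper makes three contributions.

- It gives a coding theorem for tracking general Markov motion. In Euclidean space and many other spaces, the threshold $h=C$ is attained with neither feedback nor encoder memory. The number $h$ specializes to the classical rate for linear systems, to the sum of positive Lyapunov exponents for perturbed smooth maps, and to the Avez entropy for random walks on groups.
- Under measurement dependent noise, the thresholds are shown to be $h=C_{\rm NA}$ and $h=C_{\rm A}$. Between them, adaptivity decides whether tracking is possible at all.
- Adaptivity is shown to lower the required capacity on expanders, even when the noise is constant. Thus the geometric hypothesis in the first result cannot be dropped.

The proofs borrow random labeling from [7], locality-sensitive hashing from [10], correlated sampling from [11], weight sharing from [12], the reduction of Walrand and Varaiya [13], and information spectrum arguments [14].

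## II. Preliminaries

### A. Notations

Logarithms are in base 2, and $a_+=\max\{a,0\}$. The binary symmetric channel BSC$(p)$ has capacity $C(p)$, and its mutual information under a Bern$(q)$ input is $I(q,p)$.

Let $U$ be discrete with conditional law $P(\cdot|Z)$, and let $Q(\cdot|Z)$ be any conditional sub-probability. Markov's inequality gives
$$\Pr\big(Q(U|Z)>2^bP(U|Z)\big)\le 2^{-b}.\tag{1}$$

### B. Setup

The target moves in a complete separable metric space $(\mathcal M,d)$, partitioned into countably many Borel *cells* of diameter at most 1. We fix a point in each cell and identify the cell with it, and write $[x]$ for the cell containing $x$. Every ball of radius $r$ contains at most $V(r)<\infty$ of these points. In a graph, the cells are the vertices.

The positions $X_0,X_1,\dots$ form a Markov chain, with arbitrary initial law and possibly time-varying transitions. Put
$$P_{t,n}(u,v)=\Pr([X_{t+n}]=v\mid [X_t]=u),\qquad \imath_{t,n}=-\log P_{t,n}([X_t],[X_{t+n}]).$$

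To include the limit of high resolution, we call a sequence of spaces and motions, indexed by $i$, a *model*. A single motion is a constant sequence. We suppress $i$, and write
$$\langle a_t\rangle=\limsup_{i\to\infty}\ \limsup_{T\to\infty}\frac1T\sum_{t<T}a_t .$$
All models are assumed to satisfy the following conditions, uniformly in $i$ and $t$, with a common $V$ and a constant $\Lambda\ge1$.

- **(A1)** There are Borel maps $f_t$ with $d(f_tx,f_ty)\le\Lambda(d(x,y)+1)$, such that $\Pr(d(X_{t+1},f_tX_t)>r\mid X_t)\le\tau(r)$, where $\tau(r)\downarrow0$.
- **(A2)** The variables $\imath_{t,1}$ are uniformly integrable.
- **(A3)** $I(X_t;X_{t+1}\mid[X_t])\le\Lambda$.

A model is *embeddable* if there are maps $\phi$ from the cells to a Hilbert space with
$$\rho_-(d(u,v))\le\|\phi(u)-\phi(v)\|\le\rho_+(d(u,v)),$$
where $\rho_\pm$ are nondecreasing and independent of $i$, $\rho_+>0$, and $\rho_-(r)\to\infty$. This is a condition on the space alone. It holds for Euclidean spaces, trees, hyperbolic groups and amenable groups [15].

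Let $W$ be a memoryless channel with finite alphabets and capacity $C$. At time $t$ the agent chooses a Borel *query* $g_t$ from $\mathcal M$ to the input alphabet, and observes the output $Y_t$ for the input $g_t(X_t)$. The query may depend on past answers and on private randomness $\omega$. The strategy is *non-adaptive* if the queries depend on $\omega$ only. The estimate $\hat X_t$ is a function of $(\omega,Y_0^t)$. Queries do not affect the motion.

A model is *trackable* if for every $\varepsilon>0$ there are a radius $r$, independent of $i$, and strategies with
$$\big\langle\Pr(d(\hat X_t,X_t)>r)\big\rangle\le\varepsilon .$$

Under *measurement dependent noise*, the query is the indicator of a set $S_t$, and the channel is BSC$(p[|S_t|])$. Here $|S_t|$ is the mass of $S_t$ under the law of $X_t$, which is its normalized volume when the target is uniformly distributed. The function $p:[0,\frac12]\to[0,\frac12)$ is continuous and nondecreasing. We set $p[q]=p[1-q]$ for $q>\frac12$, since the complement can be queried instead. A model is *spread* if its spaces have finitely many cells $N$, with $N\to\infty$, and $\Pr([X_t]=u)\le\Lambda/N$.

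### C. The entropy of a motion

Define
$$h=\inf\Big\{R>0:\ \liminf_{n\to\infty}\big\langle\Pr(\imath_{t,n}>nR)\big\rangle=0\Big\}.$$
The model is *information stable* if $\langle\Pr(|\imath_{t,n}/n-h|>\eta)\rangle\to0$ for every $\eta>0$. Only the endpoints of a long time window enter $h$. For instance, simple random walk on $\mathbb Z$ has $h=0$, although its path carries one bit per step.

Let $\imath'_{t,n}$ be defined like $\imath_{t,n}$, but conditioning on $X_t$ in place of $[X_t]$.

**Lemma 1.** *The variables $\imath_{t,n}/n$ are uniformly integrable, and $\mathbb E|\imath_{t,n}-\imath'_{t,n}|\le\Lambda+3$.*

*Proof.* Apply (1) with $Q=P_{t,1}\cdots P_{t+n-1,1}$. This gives $\imath_{t,n}\le\sum_{s=t}^{t+n-1}\imath_{s,1}+Z$, where $Z\ge0$ and $\Pr(Z>b)\le2^{-b}$. The first claim follows from (A2).

Next, $\mathbb E(\imath_{t,n}-\imath'_{t,n})=I(X_t;[X_{t+n}]\mid[X_t])\le\Lambda$ by data processing. Also $\mathbb E(\imath'_{t,n}-\imath_{t,n})_+\le1/\ln2$ by (1). ∎

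We will use three examples.

- **(E1)** A random walk from the identity of a finitely generated group, with a finitely supported step law and the left-invariant word metric. Write $H_n=H(X_n)$. The increments $H_{n+1}-H_n$ decrease to a limit, the Avez entropy. The ratio $\imath_{0,n}/n$ converges almost surely to the same limit, which vanishes exactly when the Poisson boundary is trivial [16].
- **(E2)** $X_{t+1}=AX_t+\xi_t$ in $\mathbb R^\ell$, with independent standard Gaussian $\xi_t$, the sup metric, and unit cubes as cells.
- **(E3)** $X_{t+1}=f(X_t)+\delta\xi_t$ on the torus $\mathbb R^\ell/\mathbb Z^\ell$, with $X_0$ uniform and $\delta=1/i$. The map $f$ is $C^1$, preserves Lebesgue measure and is ergodic. The cells are cubes of side $\delta$, and the sup distance is measured in units of $\delta$. Tracking thus means resolution $O(\delta)$.

**Lemma 2.** *These models satisfy (A1)–(A3) and are information stable. Their entropies are, respectively, the Avez entropy, $\sum_l(\log|\lambda_l(A)|)_+$, and the sum $h_f$ of the positive Lyapunov exponents of $f$. Models (E2) and (E3) are embeddable, and (E3) is spread.*

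*Proof.* For (E1), take $f_t$ to be the identity and use the quoted facts.

In (E2) and (E3), condition (A1) is clear. Condition (A2) follows from (1) with $Q(v|u)\propto(1+d(v,fu))^{-\ell-1}$. Condition (A3) holds because the transition laws from two points of one cell have bounded divergence. The torus embeds by $x\mapsto\delta^{-1}(\cos2\pi x_l,\sin2\pi x_l)_l$, and $X_t$ is uniform on it.

It remains to compute $h$. In (E3) we may take $t=0$, by stationarity. Fix $n$, condition on $X_0=x$, and put $D_{s,s'}=Df^{s'-s}(f^sx)$. As $\delta\to0$, the vector $(X_n-f^nx)/\delta$ converges, uniformly in $x$, to a centered Gaussian with covariance
$$\Sigma_n=\sum_{s=1}^nD_{s,n}D_{s,n}^{\mathsf T}\succeq \mathrm{Id}.$$
A unit cube meeting the ellipsoid $\{|\Sigma_n^{-1/2}z|\le K\}$ has Gaussian mass $(\det\Sigma_n)^{-1/2}$, up to a factor depending only on $K$ and $\ell$. Hence, in the limit $\delta\to0$, the difference $\imath'_{0,n}-\frac12\log\det\Sigma_n$ is bounded in probability, uniformly in $n$.

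Let $a_n(x)=\max_{0\le l\le\ell}\log\|\wedge^lDf^n(x)\|$. This sequence is nonnegative and subadditive along orbits, and $a_n/n\to h_f$ in $L^1$ by the subadditive ergodic theorem. For $n\ge2$ we have $\Sigma_n\succeq\mathrm{Id}+D_{1,n}D_{1,n}^{\mathsf T}$, so
$$\tfrac12\log\det\Sigma_n\ge a_{n-1}(fx).$$

Conversely, by Cauchy–Binet, $\det\Sigma_n$ is a sum of at most $(n\ell)^\ell$ squared minors. Each minor has columns $D_{s_l,n}e_l$, with unit vectors $e_l$ and $s_1\le\dots\le s_\ell\le s_{\ell+1}:=n$. Adjoining these columns one at a time bounds it by $\prod_l\|\wedge^lD_{s_l,s_{l+1}}\|$. Subadditivity then gives, for every $m$,
$$\tfrac12\log\det\Sigma_n\le\sum_{0\le j<n/m}a_m(f^{jm}x)+2\ell m\max a_1+\ell\log(n\ell).$$
Divide by $n$, and let $n\to\infty$ and then $m\to\infty$. It follows that $\frac1{2n}\log\det\Sigma_n\to h_f$ in $L^1$, and Lemma 1 completes the computation.

The same calculation with $Df=A$ covers (E2). There $a_n/n$ converges to the stated value by the spectral radius formula. ∎

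## III. Non-adaptive strategies

**Theorem 1.** *Fix a channel of capacity $C$. If $h>C$, the model is not trackable, even adaptively. If $h<C$, and the model is embeddable or of type (E1), then it is trackable non-adaptively.*

**Theorem 2.** *Consider an embeddable spread model under measurement dependent noise. If $h<C_{\rm NA}$, it is trackable non-adaptively. If it is information stable and $h>C_{\rm NA}$, then every non-adaptive strategy satisfies, for every $r$,*
$$\big\langle\Pr(d(\hat X_t,X_t)\le r)\big\rangle\le C_{\rm NA}/h<1 .$$

**Corollary 1.** *A walk of type (E1) can be tracked non-adaptively through every channel of positive capacity if and only if its Poisson boundary is trivial.*

### A. Proof of Converse

Fix a strategy, a radius $r$ and a window $t<s\le t+n$. Let $A_s$ be the input and $W_s$ the channel at time $s$. For output laws $Q_s$ depending at most on $\omega$, set
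$$\Gamma=\sum_{s=t+1}^{t+n}\log\frac{W_s(Y_s|A_s)}{Q_s(Y_s)} .$$
We claim that for all $a,b$,
$$\Pr\big(d(\hat X_{t+n},X_{t+n})\le r,\ \Gamma\le a,\ \imath'_{t,n}>a+b\big)\le V(r+1)2^{-b}.\tag{2}$$

To see this, condition on $(\omega,X_0^t,Y_0^t)$. The future motion then has its law given $X_t$. Replace the answers in the window by independent samples from the $Q_s$. On $\{\Gamma\le a\}$, this change of measure costs a factor of at most $2^a$. Under the new measure the estimate is independent of $X_{t+n}$. At most $V(r+1)$ cells are compatible with it, and those with $\imath'_{t,n}>a+b$ each have probability below $2^{-a-b}$. This proves (2).

For Theorem 1, let $Q_s$ be the capacity-achieving output law. The summands of $\Gamma$ are bounded and have conditional means at most $C$, so $\Pr(\Gamma>n(C+\eta))\to0$ uniformly. By (2) and Lemma 1,
$$\limsup_{n\to\infty}\big\langle\Pr(\imath_{t,n}>n(C+3\eta))\big\rangle\le\big\langle\Pr(d(\hat X_t,X_t)>r)\big\rangle .$$
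For a trackable model the right side can be made arbitrarily small. Hence $h\le C$.

For Theorem 2, let $Q_s$ be the law of $Y_s$ given $\omega$. Since the strategy is non-adaptive,
$$\mathbb E\Gamma=\sum_s\mathbb E\,I(|S_s|,p[|S_s|])\le nC_{\rm NA}.$$
Also $\Pr(\Gamma<-b)\le2^{-b}$, so $\mathbb E\Gamma_+\le nC_{\rm NA}+2$. Take $a=n(h-3\eta)$ and $b=n\eta$ in (2). Markov's inequality, Lemma 1 and information stability bound the average success probability by $C_{\rm NA}/(h-3\eta)+o(1)$ as $n\to\infty$. Now let $\eta\to0$. ∎

### B. Proof of Achievability

We use queries that rarely distinguish nearby points. Over a block of time, the inputs then form a codeword determined by the target's position at the start of the block, and little capacity is spent on its fluctuations. The difficulty is that the scale left unresolved can be far too large to describe within one block. We will construct a filter whose recursion has this scale as a floor, so that its cost does not accumulate.

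*1) Parameters and codebooks.* Let $Q$ be an input law whose mutual information $I$ exceeds $h$. Choose $R>h$ and $\eta>0$ with
$$\gamma:=I-R-2\eta>0 .$$
Discard symbols of probability zero, and define the score
$$s(a,y)=(1-\theta)\frac{W(y|a)}{QW(y)}+\theta .$$
Take $\theta>0$ so small that $\mathbb E\log s>I-\eta$ under the joint law $Q(a)W(y|a)$. Note that $\sum_aQ(a)s(a,y)=1$. Put $c=I+\log(s_{\max}/s_{\min})$. Constants in $O(\cdot)$ below depend only on these choices.

Fix a small $\varepsilon>0$. By the definition of $h$, Lemma 1 and the law of large numbers, there is a block length $k$ with
$$\big\langle\mathbb E(\imath_{t,k}-kR)_+\big\rangle<\varepsilon k,\qquad 4\le\varepsilon k,\qquad 3\cdot2^{-\eta k}\le\varepsilon,$$
such that a product of $k$ independent scores is below $2^{k(I-\eta)}$ with probability at most $\varepsilon$.

Block $j$ consists of the times $t_j\le t<t_{j+1}$, where $t_j=t_0+jk$ and $t_0$ is uniform on $\{0,\dots,k-1\}$. The random offset turns averages over blocks into averages over time. Write $U_j=[X_{t_j}]$, $P_j=P_{t_j,k}$ and $\imath_j=\imath_{t_j,k}$.

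Within block $j$, define the predicted orbit of a cell $u$ by
$$o_t(u)=[f_{t-1}\circ\dots\circ f_{t_j}(u)]\quad(t_j\le t\le t_{j+1}),\qquad F_j(u)=o_{t_{j+1}}(u).$$
Let $\Delta_j=\max_{t_j\le t\le t_{j+1}}d([X_t],o_t(U_j))$. Iterating (A1) gives a constant $\Lambda_k\ge1$ and a function $\tau_k\downarrow0$ with
$$d(o_{t'}u,o_{t'}v)\le\Lambda_k\big(d(o_tu,o_tv)+1\big)\ \ (t\le t'),\qquad\Pr(\Delta_j>r\mid t_0,U_j)\le\tau_k(r).\tag{3}$$
Choose $J$ with $\tau_k(J)\le\varepsilon$. Let $\mathcal X$ denote the offset together with the whole trajectory.

A *codebook* consists of channel inputs $A_t$, and of maps $c_t$ from cells to input symbols that are known to the agent. Given $\mathcal X$, the pairs $(c_t,A_t)$ must be independent over $t$. In addition, the following must hold for some constant $L$.

- **(C1)** Given $\mathcal X$, $A_t$ has law $Q$.
- **(C2)** Given $\mathcal X$, if $\Delta_j\le J$ and $d(o_t(u),[X_t])>L$, then the law of $(c_t(u),A_t)$ is within total variation $1/(ks_{\max})$ of $Q\times Q$.
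- **(C3)** The probability that $\Delta_j\le J$ and $c_t(U_j)\ne A_t$ for some $t$ in block $j$ is at most $\varepsilon$.

Let $Y_t^*$ be the output of $W$ for the input $A_t$. To accommodate measurement dependent noise, we allow the actual answers $Y_t$ to differ from these ideal answers. A block is *faithful* if $Y_t=Y_t^*$ throughout it. Let $\mathcal F_j$ be generated by $\mathcal X$ and all randomness used before block $j$.

*2) The filter.*

**Lemma 3.** *Given a codebook with $\langle\Pr(\text{block }j\text{ is not faithful})\rangle=O(\varepsilon)$, there are an estimator and a radius $r$ with $\langle\Pr(d(\hat X_t,X_t)>r)\rangle=O(\varepsilon)$.*

*Proof.* Put $D=\Lambda_k(L+J+1)+J$. Let $K_j(u,\cdot)$ be the equal mixture of $P_j(u,\cdot)$ and the uniform law on the cells within distance $D$ of $F_j(u)$. For cells of probability zero, take $P_j(u,\cdot)$ to be the point mass at $F_j(u)$.

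The agent maintains probability vectors
$$\pi_{j+1}(v)\propto\sum_u\pi_j(u)\,\sigma_j(u)\,K_j(u,v),\qquad\sigma_j(u)=\prod_{t=t_j}^{t_{j+1}-1}s(c_t(u),Y_t).\tag{4}$$
During block $j$ it outputs $\hat X_t=o_t(\hat u_j)$, where $\hat u_j$ maximizes $\pi_j$.

*A potential.* Choose radii $r_1=D<r_2<\cdots$ with
$$r_{n+1}\ge\Lambda_k(r_n+1)+2r_n,\qquad\tau_k(r_n)\le2^{-n},$$
and let $w(r)=\min\{n:r\le r_n\}$. Then $w\ge1$ is nondecreasing and unbounded, and
$$\mathbb E[w(\Delta_j)\mid t_0,U_j]\le2,\qquad w\big(\Lambda_k(x+1)+y+z\big)\le2w(x)w(y)w(z).$$
Define
$$\Omega_j=\frac{\sum_u\pi_j(u)\,w(d(u,U_j))}{\pi_j(U_j)} .$$
Choose $\pi_0$ positive and decaying fast enough that $\Omega_0<\infty$. Since $\pi_j(\hat u_j)\ge\pi_j(U_j)$,
$$w(d(\hat u_j,U_j))\le\Omega_j.\tag{5}$$
It therefore suffices to show that $\Omega_j$ is usually bounded.

The first property of $w$ gives $\sum_vK_j(u,v)w(d(v,F_ju))\le2$. By (3) and the triangle inequality,
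$$\sum_vK_j(u,v)\,w(d(v,U_{j+1}))\le4\,w(d(u,U_j))\,w(\Delta_j).\tag{6}$$
Call $u$ *near* if $d(F_ju,U_{j+1})\le D$, and *far* otherwise. For near $u$, the left side of (6) is at most 4, and $K_j(u,U_{j+1})\ge1/(2V(D))$.

*Good blocks.* Let $\sigma_j^*$ be the score computed from the ideal answers. Suppose $\Delta_j\le J$ and $u$ is far. By (3) and the choice of $D$, we have $d(o_t(u),[X_t])>L$ throughout the block. Hence (C2) gives
$$\mathbb E[\sigma_j^*(u)\mid\mathcal F_j]\le(1+1/k)^k<3 .$$

Call block $j$ *good* if the following four conditions hold:

1. $\Delta_j\le J$;
2. $c_t(U_j)=A_t$ throughout the block;
3. $\prod_ts(A_t,Y_t^*)\ge2^{k(I-\eta)}$;
4. $\sum_{u\text{ far}}\pi_j(u)\sigma_j^*(u)w(d(u,U_j))\le2^{\eta k}\pi_j(U_j)\Omega_j$.

On $\{\Delta_j\le J\}$, Markov's inequality shows that the last condition fails with conditional probability at most $\varepsilon$. A block is therefore good with probability at least $1-4\varepsilon$.

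Consider a good faithful block, and write $Z=\sum_{u\text{ near}}\pi_j(u)\sigma_j(u)$. We bound the numerator of $\Omega_{j+1}$ separately over near and far cells, and use both halves of $K_j$ in the denominator:
$$\Omega_{j+1}\le\frac{4Z+4\cdot2^{\eta k}\pi_j(U_j)\Omega_j}{Z/(2V(D))+\pi_j(U_j)2^{k(I-\eta)-\imath_j-1}}\le\max\Big\{8V(D),\ 8\,\Omega_j2^{\imath_j-k(R+\gamma)}\Big\}.$$
The last step uses $(x+y)/(x'+y')\le\max\{x/x',y/y'\}$. It removes $Z$, over which we have no control.

In every block, (6) gives
$$\Omega_{j+1}\le8\,w(\Delta_j)\,\Omega_j\,2^{\imath_j}(s_{\max}/s_{\min})^k .$$

*The recursion.* Put $b=\log(8V(D))$ and $\Theta_j=(\log\Omega_j-b)_+$. The two bounds yield
$$\Theta_{j+1}\le(\Theta_j-\gamma k)_++e_j,\tag{7}$$
where
$$e_j=(\imath_j-kR)_++3+\log w(\Delta_j)+ck\,\mathbf 1(\text{block }j\text{ is not good or not faithful}).$$
Our choices give $\langle\mathbb Ee_j\rangle=O(\varepsilon)k$. Summing (7),
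$$\gamma k\,\#\{j<T:\Theta_j\ge\gamma k\}\le\Theta_0+\sum_{j<T}e_j.\tag{8}$$
The count is at most $T$ and $\Theta_0$ is finite, so $\Theta_0$ contributes $o(T)$ to the expected count. Thus $\langle\Pr(\Theta_j\ge\gamma k)\rangle=O(\varepsilon)$.

When $\Theta_j<\gamma k$, inequality (5) gives $d(\hat u_j,U_j)\le r_m$ with $m=\lceil2^{b+\gamma k}\rceil$. If also $\Delta_j\le J$, the error throughout block $j$ is at most $r=\Lambda_k(r_m+1)+J+1$. ∎

*3) Embeddable models.* Fix $0<\zeta\le\min\{\varepsilon,1/s_{\max}\}/k$. Put $a=\rho_+(J)/\zeta$, and choose $L$ with $\rho_-(L)\ge a/\zeta$.

Independently at each time, draw a centered Gaussian process $G$ on the cells with $\mathbb E(G(u)-G(v))^2=\|\phi(u)-\phi(v)\|^2$, and a uniform $\upsilon\in[0,1]$. Give the cell $u$ the label $\lfloor G(u)/a+\upsilon\rfloor$. Cells at distance at most $J$ get different labels with probability at most $\rho_+(J)/a=\zeta$. Cells at distance more than $L$ get the same label with probability at most $a/\rho_-(L)\le\zeta$.

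Assign independent $Q$-distributed symbols to the labels, and let $g_t(x)$ be the symbol of the label of $[x]$. Then $A_t=g_t(X_t)$ and $c_t(u)=g_t(o_t(u))$ form a codebook. Here (C3) holds even conditionally on $\mathcal X$. Over a fixed channel every block is faithful, so Lemma 3 proves Theorem 1 for embeddable models.

*4) Arbitrary groups.* Here we label a point by a sample of where the walk came from. Let $\rho$ be the largest step length, and fix a large $m$. In block $j$, put $t^-=(t_j-m)_+$, and let $\nu_{t,x}$ be the law of $X_{t^-}$ given $X_t=x$. If $\Pr(X_t=x)=0$, let it be the point mass at $x$. It is supported within distance $(m+k)\rho$ of $x$.

For $t$ in the block, the Markov property gives
$$\mathbb E\,D_{\rm KL}(\nu_{t_j,X_{t_j}}\|\nu_{t,X_t})=I(X_{t^-};X_{t_j}\mid X_t).$$
This vanishes if $t^-=0$. Otherwise it equals
$$(H_{m+t-t_j}-H_m)-(H_t-H_{t_j})\le k(H_{m+1}-H_m-h),\tag{9}$$
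which tends to zero as $m\to\infty$, uniformly in $j$.

At each time, draw independent unit exponentials $E_z$ and independent $Q$-distributed symbols for all group elements $z$. Let $z(\nu)$ minimize $E_z/\nu(z)$. For $z$ in the supports of both $\nu$ and $\nu'$,
$$\Pr\big(z(\nu)=z(\nu')=z\big)=\Big(\sum_y\max\Big\{\frac{\nu(y)}{\nu(z)},\frac{\nu'(y)}{\nu'(z)}\Big\}\Big)^{-1}\ge\frac{\min\{\nu(z),\nu'(z)\}}{1+\|\nu-\nu'\|_{\rm TV}} .$$
Summing over $z$ gives $\Pr(z(\nu)\ne z(\nu'))\le2\|\nu-\nu'\|_{\rm TV}$.

Let $g_t(x)$ be the symbol of $z(\nu_{t,x})$, let $A_t=g_t(X_t)$, and let $c_t(u)$ be the symbol of $z(\nu_{t_j,u})$. Condition (C1) is clear. Condition (C2) holds with $L=2(m+k)\rho$, because the two supports are then disjoint. Condition (C3) holds for large $m$, by (9) and Pinsker's inequality. Lemma 3 completes the proof of Theorem 1. ∎

*5) Measurement dependent noise.* If $h<C_{\rm NA}$, choose $q<q'\le\frac12$ with $I(q,p[q'])>h$. Use the codebook of part 3, with $Q=\mathrm{Bern}(q)$ and $W=\mathrm{BSC}(p[q'])$, and query $S_t=\{g_t=1\}$. Whenever $|S_t|\le q'$, the agent adds noise to bring the crossover probability up to $p[q']$. We may thus couple the answers so that $Y_t=Y_t^*$ at these times.

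The size $|S_t|$ has mean $q$. Its variance is at most the probability that two independent copies of $X_t$ share a label, which is at most $\zeta+\Lambda V(L)/N$. Choose $\zeta$ so that also $k\zeta\le\varepsilon(q'-q)^2$. Since $N\to\infty$, Chebyshev's inequality bounds the average probability of an unfaithful block by $\varepsilon$. Lemma 3 completes the proof of Theorem 2. ∎

## IV. Adaptive strategies

Adaptivity brings two separate gains. Over a fixed channel it removes the condition on the space. Under measurement dependent noise it allows the use of small regions.

**Theorem 3.** *(a) Over a fixed channel of capacity $C$, every model with $h<C$ is trackable.*

*(b) Under measurement dependent noise, an embeddable spread model is trackable if $h<C_{\rm A}$, and is not trackable if $h>C_{\rm A}$.*

### A. Tracking in Arbitrary Spaces

*Proof of Theorem 3(a).* First allow the input to depend on past positions. Draw all $c_t(u)$ independently from $Q$, and send $A_t=c_t(U_j)$ in block $j$. This is a codebook with $L=J$, so Lemma 3 applies.

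We now remove the memory, in the spirit of [13]. Let $\kappa_t(\cdot\mid x,\omega,y_0^{t-1})$ be the conditional law of $A_t$ given $(X_t,\omega,Y_0^{t-1})$ in this system. The agent draws a fresh uniform variable, and lets $g_t(x)$ be the corresponding quantile of $\kappa_t(\cdot\mid x,\omega,Y_0^{t-1})$. This is an adaptive query.

In both systems, the law of $X_{t+1}$ given $(\omega,X_t,Y_0^t)$ is the transition law from $X_t$. By induction, $(\omega,X_t,Y_0^t)$ has the same law in both systems for every $t$. So the error probabilities agree. ∎

### B. Tracking with Small Regions

*Proof of Theorem 3(b).* Any strategy can be simulated over BSC$(p[0])$ by adding noise, so the converse follows from Theorem 1.

For achievability, choose $\alpha\in(0,\frac12)$ with $C(p[\alpha])>h$. Use the codebook of Section III-B, part 3, with uniform $Q$ and $W=\mathrm{BSC}(p[\alpha])$. We will restrict each query to a window of size at most $\alpha$. The task is to keep the target inside the window, and to recover it when it escapes.

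Put $\beta=\alpha/(2\Lambda V(J))$ and $B=\lfloor\beta N\rfloor$. Run a second filter $\pi'_j$ by the rule (4), with one change. Before each block, mix it in equal parts with the uniform law on a fresh, uniformly chosen set of $B$ cells. The list
$$\mathcal L_j=\{u:\pi_j'(u)\ge1/(2B)\}$$
contains this random set and has at most $2B$ elements.

At time $t$, the window consists of the cells within distance $J$ of $o_t(\mathcal L_j)$. Its size is at most $2BV(J)\Lambda/N\le\alpha$. The agent queries its intersection with $\{g_t=1\}$, and adds noise up to the level $p[\alpha]$.

Call block $j$ *locked* if $U_j\in\mathcal L_j$. Equivalently, $\Phi_j:=-\log\pi'_j(U_j)\le\log(2B)$. A locked block with $\Delta_j\le J$ is faithful. By Lemma 3, it suffices to show that the average probability of an unlocked block is $O(\varepsilon)$.

Repeat the calculation leading to (7) for $\pi'$, with $w\equiv1$. The mixing costs one further bit. For locked blocks we obtain
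$$\Phi_{j+1}\le\max\{b,\Phi_j-\gamma k\}+a_j+ck\chi_j,\tag{10}$$
where
$$a_j=(\imath_j-kR)_++4+ck\,\mathbf 1(\Delta_j>J),$$
and $\chi_j$ indicates that $\Delta_j\le J$ but the block is not good for $\pi'$. The $a_j$ are functions of $\mathcal X$, with $\langle\mathbb Ea_j\rangle=O(\varepsilon)k$. Also $\Pr(\chi_j=1\mid\mathcal F_j)\le3\varepsilon$, where $\mathcal F_j$ includes the random set for block $j$.

Fix $n$, and take $N$ so large that $\log(2B)\ge b+n\gamma k$. Consider the conditions
$$\sum_{l=j}^{j+m-1}a_l\le\frac{m\gamma k}2,\qquad\sum_{l=j}^{j+m-1}ck\chi_l\le\frac{m\gamma k}2\qquad(1\le m\le n).$$
Call $j$ *calm* if the first family of conditions holds. Given $\mathcal F_j$, the $\chi_l$ are dominated by independent Bern$(3\varepsilon)$ variables. By the maximal inequality for their averages, the second family holds with conditional probability at least $1-6c\varepsilon/\gamma$, which is at least $\frac12$ for small $\varepsilon$.

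If block $j$ is locked and both families hold, induction in (10) gives
$$\Phi_{j+m}\le\max\{b+m\gamma k,\Phi_j\}\le\log(2B)\qquad(m\le n).$$
So blocks $j,\dots,j+n$ are all locked.

Now suppose block $j-1$ is unlocked and $j$ is calm. The fresh random set contains $U_j$ with probability $B/N$. Hence, with conditional probability at least $B/(2N)$, a new run of more than $n$ locked blocks starts at $j$. At most $T/n+1$ such runs can start in $\{1,\dots,T\}$.

The indices that are not calm can be covered greedily by disjoint intervals of length at most $n$, on each of which the average of $a_l$ exceeds $\gamma k/2$. Combining the two counts,
$$\mathbb E\,\#\{j<T:\text{block }j\text{ is unlocked}\}\le\frac2{\gamma k}\sum_{j\le T+n}\mathbb Ea_j+\frac{2N}B\Big(\frac Tn+1\Big).\tag{11}$$
The average probability of an unlocked block is thus at most $O(\varepsilon)+2/(\beta n)$. Take $n\ge1/(\beta\varepsilon)$. ∎

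We can now describe the stochastic counterpart of the setting of [1].

**Corollary 2.** *Consider (E3) under measurement dependent noise. Let $C^*=C_{\rm NA}$ for non-adaptive strategies and $C^*=C_{\rm A}$ for adaptive ones.*

*(a) The target is trackable at resolution $O(\delta)$ if $h_f<C^*$, and is not if $h_f>C^*$.*

*(b) If $h_f<C^*$, then for every $\varepsilon'>0$ and all small $\delta$, the target can be located to within $O_{\varepsilon'}(\delta)$, with probability at least $1-\varepsilon'$, at a fixed time no later than*
$$(1+\varepsilon')\,\frac{\ell\log(1/\delta)}{C^*-h_f}.$$

*Proof.* Part (a) combines Lemma 2 with Theorems 2 and 3.

For (b), choose the parameters so that $\gamma$ is close to $C^*-h_f$, and take $\pi_0$ uniform. Since $w$ grows at most logarithmically, $\Theta_0\le T\gamma k$ for an integer $T=(1+o(1))\ell\log(1/\delta)/(\gamma k)$.

By stationarity, and by (11) in the adaptive case, $\sum_{j\le2T}\mathbb Ee_j=O(\varepsilon)kT$ for small $\delta$. Recursion (7) gives $\Theta_T\le\sum_{j<T}e_j$. Now apply (8) starting from block $T$. Among the next $\lceil\sqrt\varepsilon\,T\rceil$ blocks, some block $j$ has $\Pr(\Theta_j\ge\gamma k)=O(\sqrt\varepsilon)$. Output the estimate at time $(j+1)k-1$, which always lies in that block, and take $\varepsilon$ small. ∎

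**Remark.** For a target diffusing on the circle, $h_f=0$, and part (b) gives the rates found in [1] for a target at rest.

For an example of the gap, take $f(x,y)=(x+y,x)$, so that $h_f=\log\frac{1+\sqrt5}2\approx0.694$, and let $p[q]=0.01+0.88q$. Then $C_{\rm A}>0.91$. On the other hand $C_{\rm NA}<0.62$, as one sees by bounding $I(q,p[q])$ by the input entropy for $q\le0.15$ and by $C(p[q])$ otherwise. This target can be tracked only adaptively.

### C. An Adaptivity Gap with Constant Noise

Take 3-regular graphs whose girth tends to infinity, and whose transition operator $P$ has all nontrivial eigenvalues in $[-\lambda,\lambda]$, for a fixed $\lambda<1$. Such graphs exist [17]. Let the target perform simple random walk from a uniform vertex.

For fixed $n$ and large girth, $\imath_{t,n}$ has the same law as on the 3-regular tree. There the walk has speed $\frac13$, and is uniform on each sphere, which has $3\cdot2^{r-1}$ points at radius $r$. Hence $h=\frac13$.

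**Theorem 4.** *Over BSC$(p)$, this model is trackable adaptively whenever $C(p)>\frac13$. Non-adaptive tracking requires*
$$C(p)\ge\frac1{3(1-\kappa)},\qquad\kappa=\frac{1-\lambda^2}6 .$$

*Proof.* The first statement is Theorem 3(a). For the second, write $C=C(p)$, $\varrho=1-2p$ and $m=1-2q$. The power series of the binary entropy function gives
$$I(q,p)=\sum_{l\ge1}b_l\varrho^{2l}(1-m^{2l}),\qquad b_l=\frac1{2l(2l-1)\ln2},\qquad\sum_lb_l=1 .$$
Since $C\le\varrho^2$ and $b_1>\kappa$,
$$(1-m^2)C\le I(q,p)\le(1-\kappa m^2)C.\tag{12}$$

Condition on $\omega$, so that the query sets are fixed. Relabel a time window as $0,\dots,n$. Put $Y=Y_1^n$, $q_s=|S_s|$ and $m_s=1-2q_s$. By the chain rule,
$$I(X_n;Y\mid X_0)\le\sum_{s=1}^nI(q_s,p)-I(X_1^{n-1};Y\mid X_0,X_n).$$
The last term is the information spent on the route rather than the destination. Given all other positions, the pairs $(X_s,Y_s)$ at interior times of one parity are independent. Averaging over the two parities,
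$$I(X_1^{n-1};Y\mid X_0,X_n)\ge\frac12\sum_{s=1}^{n-1}I(X_s;Y_s\mid X_{s-1},X_{s+1}).$$

With probability $\frac13$ the walk backtracks, so that $X_{s+1}=X_{s-1}=u$. In that case $u$ is uniform, and the input at time $s$ is Bernoulli with parameter $a(u)=P\mathbf 1_{S_s}(u)$. The spectral gap gives
$$4\,\mathbb E\,a(u)(1-a(u))=4\big(q_s-\|P\mathbf 1_{S_s}\|_2^2\big)\ge(1-\lambda^2)(1-m_s^2).$$
By the lower bound in (12), $\frac12I(X_s;Y_s\mid X_{s-1},X_{s+1})\ge\kappa(1-m_s^2)C$. Together with the upper bound in (12), this yields
$$I(X_n;Y\mid X_0)\le n(1-\kappa)C+1 .$$

Given $X_0$, the answers up to time 0 are independent of $(X_n,Y)$, because the queries are non-adaptive. For large girth, $H(X_n\mid X_0)\ge n/3$ by the facts quoted in (E1). Let $\varepsilon$ be the error probability at the end of the window. Fano's inequality gives
$$\frac n3\le n(1-\kappa)C+2+\log V(r)+\varepsilon n\log3 .$$
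Average over $\omega$ and over windows, divide by $n$, and let $n\to\infty$. For a model that is trackable non-adaptively, the average of $\varepsilon$ can be made arbitrarily small. Hence $\frac13\le(1-\kappa)C$. ∎

On the tree itself, Theorem 1 shows that non-adaptive queries succeed whenever $C>\frac13$. The gap therefore depends on more than the local law of the motion.

## V. Conclusions and Further Research

The capacity needed to follow a Markov target is the entropy rate of its long-term displacement. In embeddable spaces and for random walks on groups, queries fixed in advance attain this limit, while on expanders they do not. Under measurement dependent noise, the two search rates of [1] become thresholds that separate trackable from untrackable motion.

Several questions remain. We have not treated the critical case $h=C$. Our criterion is a time average, and we have not optimized the radius $r$ or the complexity of the filter. We do not claim that the acquisition time in Corollary 2 is optimal when $h_f>0$. It would also be of interest to find the exact non-adaptive threshold on expanders, to decide whether every non-embeddable space carries a motion with an adaptivity gap, and to allow state components, such as a drifting velocity, that the queries cannot see.
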